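\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{palatino}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title[CURL EIGENFIELDS ARE UNSTABLE IN EVERY METRIC]{CURL EIGENFIELDS ON THE THREE-TORUS ARE UNSTABLE IN EVERY METRIC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 76E09; Secondary: 35Q31, 37C10}
\keywords{hydrodynamic instability; Beltrami field; circulation; degree}

\begin{abstract}
Etnyre and Ghrist used contact homology to show that, for a generic
metric on $\R^3/\Z^3$, each curl eigenfield with nonzero eigenvalue is a
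linearly unstable steady Euler flow in the $L^2$ norm. We give a short
elementary proof which works for every $C^2$ metric. A circulation
identity shows that the linearized evolution grows at least as fast as
the derivative of the backward flow, and a degree count shows that this
derivative is unbounded.
\end{abstract}

\maketitle

% ************************************************************************
\section{Introduction and statement of results}
% ************************************************************************

Steady flows of an ideal fluid in three dimensions are expected to be
unstable as a rule. Etnyre and Ghrist \cite{EG} turned this expectation
into a theorem for the eigenfields of curl on $T^3:=\R^3/\Z^3$: for each
$2\leq r<\infty$ there is a residual set of $C^r$ metrics for which all
eigenfields with nonzero eigenvalue are linearly unstable in the energy
norm. We give an elementary proof of their theorem, and find that no
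metric needs to be excluded.

\medskip
{\bf Main Theorem:}
{\em
Let $g$ be any $C^2$ Riemannian metric on $T^3$. Then every curl
eigenfield of $g$ with nonzero eigenvalue is linearly unstable in the
energy norm.
}
\medskip

The notion of instability is that of \cite{EG}. The Euler equations,
linearized at a steady solution $u$, read
\begin{equation}
\label{eq_lin}
  \partial_t v+\nabla_u v+\nabla_v u=-\nabla p
  \quad;\quad \operatorname{div}v=0 ,
\end{equation}
and $u$ is {\em linearly unstable} if the $L^2$ norm of some solution
$v(t)$ is unbounded for $t\geq0$. We write $G(t)$ for the solution
operator of (\ref{eq_lin}) on $L^2$ and $\phi_t$ for the flow of $u$.
The symbols $\ip{\cdot}{\cdot}$ and $\norm{\cdot}$ refer to $L^2$ and to
operators on it, while $\norm{D\phi_t}_\infty$ is the maximum over $x$ of
the operator norm of $D_x\phi_t$. Contraction is denoted $\iota$, the Lie
derivative $L$, and the 1-form dual to a field $v$ is $v^\flat$.

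The proof in \cite{EG} looks for a hyperbolic zero or periodic orbit, in
order to apply a criterion of Friedlander and Vishik \cite{FV91,FV92}.
Transversality arguments first make the zeros or the periodic orbits
nondegenerate. An eigenfield without zeros is a rescaled Reeb field, and a
hyperbolic orbit is then extracted from a theorem of Hofer, the
classification of tight contact structures on $T^3$, and contact homology.
Cieliebak and Volkov \cite[Cor.~1.5]{CV} shortened this last step, and
extended the result to closed three-manifolds other than lens spaces, by
quoting a theorem of Hutchings and Taubes \cite{HT} which rests on
Seiberg-Witten theory. Their argument keeps the other steps.

We use none of these results. The point is that no special orbit has to be
found, because stretching at any rate, anywhere in the fluid, is enough.

\medskip
{\bf Stretching Criterion:}
{\em
For a curl eigenfield with nonzero eigenvalue on a closed oriented
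three-manifold with a $C^2$ metric,
\[
  \norm{G(t)}\ \geq\ \norm{D\phi_{-t}}_\infty
  \qquad\text{for all } t\geq0 .
\]
}

We prove this in Section~\ref{sec_stretch} by following the circulation
of a perturbation around a small flat eddy. In Section~\ref{sec_torus} we
show that on $T^3$ the right side cannot stay bounded. If it did, the time
averages of the flow would be maps of degree one whose Jacobians tend to
zero wherever $u\neq0$.

Both steps have antecedents. The Stretching Criterion is a finite-time
form of the principle that exponential stretching implies instability
\cite{FV92}, which comes from the short-wave method of \cite{FV91,LH}.
The closest work we know is that of Vasseur and Vishik \cite{VV}. For
smooth flows in flat domains, their Lemma~1 and Proposition~2 combine to
give $\norm{G(t)}^2\geq\norm{D\phi_t}_\infty$. They also point out a
conservation law special to wave vectors orthogonal to the vorticity, and
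our eddies are aligned in the same way. The argument below dispenses with
the wave expansion and its amplitude equation, and needs only a $C^1$ flow.
The general plan of showing that stability forces a bounded derivative
appears, for the nonlinear equations in two dimensions, in work of Koch
\cite{Koch}. The second step is an elementary relative of the theorem of
Conner and Raymond \cite{CR} that a nontrivial circle action on a closed
aspherical manifold has noncontractible orbits, and of Polterovich's growth
estimates for symplectic maps \cite{Pol}. Averaging a family of maps to
make it invariant is a classical device of H.~Cartan and Bochner.

A hyperbolic orbit gives more than the theorem of \cite{EG} asserts,
namely an exponential rate of growth. Our proof produces neither such an
orbit nor such a rate. What it does give is recorded in
Section~\ref{sec_conc}.

% ************************************************************************
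\section{Stretching and instability}
\label{sec_stretch}
% ************************************************************************

In this section $M$ is a closed oriented three-manifold with a $C^2$
metric $g$ and Riemannian volume form $\mu$.

% ------------------------------------------------------------------------
\subsection{Curl eigenfields}
% ------------------------------------------------------------------------

Let $u\not\equiv0$ be a curl eigenfield with eigenvalue $\lambda\neq0$.
In terms of $\alpha:=u^\flat$ and the vorticity $\omega:=\lambda u$, this
means that
\begin{equation}
\label{eq_curl}
  d\alpha=\iota_\omega\mu=\lambda\,\iota_u\mu .
\end{equation}
By elliptic regularity $u$ is $C^1$, and hence so is its flow. The form
$\iota_u\mu$ is exact by (\ref{eq_curl}), so $\phi_t$ preserves $\mu$.
Since $\phi_t$ preserves $u$ as well, it preserves $d\alpha$.

% ------------------------------------------------------------------------
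\subsection{The linearized equation}
% ------------------------------------------------------------------------

We recall the standard construction of $G(t)$. Polarizing the identity
$(\nabla_ww)^\flat=\iota_w\,dw^\flat+\frac12d|w|^2$ puts (\ref{eq_lin})
in the form
\begin{equation}
\label{eq_forms}
  (\partial_t+L_u)\,v^\flat=-\iota_v\,d\alpha-dp .
\end{equation}
Let $H$ be the Hilbert space of divergence-free $L^2$ fields, that is,
those $z$ for which $\int_M dh(z)\,\mu=0$ for all $h\in C^1(M)$. For a
1-form $\beta$, let $P\beta$ be the orthogonal projection to $H$ of the
field dual to $\beta$. For $z\in H$, let $z_t:=(\phi_t)_*z$ be the field
carried along by the flow. As $\mu$ is invariant,
\begin{equation}
\label{eq_change}
  \int_M(\phi_{-t}^*\beta)(z_t)\,\mu=\int_M\beta(z)\,\mu .
\end{equation}
Taking $\beta$ exact shows that $z_t\in H$.

Without the term $\iota_v\,d\alpha$, Equation~(\ref{eq_forms}) is solved by
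$U(t)v:=P\phi_{-t}^*v^\flat$. By (\ref{eq_change}),
\begin{equation}
\label{eq_kelvin}
  \ip{U(t)v}{z_t}=\ip{v}{z}\qquad(v,z\in H).
\end{equation}
Thus $U(t)$ is the adjoint of $(\phi_{-t})_*$, and is a strongly
continuous group on $H$. The omitted term contributes the bounded operator
$Bv:=-P\iota_v\,d\alpha$. The $L^2$ solution of (\ref{eq_forms}) with
initial value $v(0)\in H$ is therefore the unique continuous solution of
Duhamel's equation
\begin{equation}
\label{eq_duhamel}
  v(t)=U(t)v(0)+\int_0^tU(t-s)Bv(s)\,ds .
\end{equation}
The operators $G(t):v(0)\mapsto v(t)$ form a strongly continuous semigroup
on $H$, so they are bounded uniformly on bounded time intervals (see
\cite[\S III.1]{EN}).

% ------------------------------------------------------------------------
\subsection{Proof of the Stretching Criterion}
% ------------------------------------------------------------------------

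The pairing $\ip{v(t)}{z_t}$ is the circulation of the perturbation along
the flowlines of $z_t$. The first lemma, a linearized version of Kelvin's
theorem, rests on the fact that this circulation is nearly conserved when
$\iota_z\,d\alpha$ is nearly exact. The second supplies such fields $z$ at
every point and in every direction.

\begin{lem}
\label{lem_circ}
For each $t\geq0$ there is a constant $C_t$ such that, for all $z\in H$
and $h\in C^1(M)$,
\[
  \norm{z}\ \leq\ \norm{G(t)}\,\norm{z_t}
      +C_t\norm{\iota_z\,d\alpha-dh} .
\]
\end{lem}

\begin{proof}
Let $v(s):=G(s)z$. Pair (\ref{eq_duhamel}) with $z_t$ and use
(\ref{eq_kelvin}) to get
\[
  \ip{v(t)}{z_t}=\norm{z}^2+\int_0^t\ip{Bv(s)}{z_s}\,ds .
\]
Since $d\alpha$ is invariant,
$\iota_{z_s}d\alpha=\phi_{-s}^*(\iota_z\,d\alpha)$. Since $v(s)\in H$, we
may subtract from this the exact form $\phi_{-s}^*dh$. Hence
\[
  \ip{Bv(s)}{z_s}=\int_M d\alpha\bigl(z_s,v(s)\bigr)\,\mu
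  =\int_M\bigl(\phi_{-s}^*(\iota_z\,d\alpha-dh)\bigr)\bigl(v(s)\bigr)\,\mu .
\]
With $C_t:=\int_0^t\norm{D\phi_{-s}}_\infty\norm{G(s)}\,ds$, the
Cauchy-Schwarz inequality gives
\[
  \norm{z}^2\leq\norm{G(t)}\,\norm{z}\,\norm{z_t}
    +C_t\norm{z}\,\norm{\iota_z\,d\alpha-dh} . \qedhere
\]
\end{proof}

\begin{lem}
\label{lem_eddy}
Let $x\in M$ and $0\neq\eta\in T_xM$. There are a constant $c>0$ and, for
small $\eps>0$, fields $z=z^\eps\in H$ and functions $h=h^\eps\in C^1(M)$
such that, as $\eps\to0$,
\[
  \norm{\iota_z\,d\alpha-dh}=O(\eps^3)
  \quad\text{and}\quad
  \eps^{-2}\norm{z_t}\to c\,|D_x\phi_t\,\eta|
  \ \text{ for each fixed } t .
\]
\end{lem}

\begin{proof}
Some plane in $T_xM$ contains both $\eta$ and $\omega(x)$. Choose smooth
oriented coordinates $(y_1,y_2,y_3)$ centered at $x$ so that, at $x$, this
plane is $\ker dy_3$ and $\partial_1=\eta$. Write
$\mu=\rho\,dy_1\wedge dy_2\wedge dy_3$ and
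$\omega=\sum\omega_i\partial_i$. Then $\omega_3(0)=0$.

Fix a nonzero function $\chi\in C_c^\infty(\R^3)$ and set
\[
  f:=\eps^2\chi\Bigl(\frac{y_1}{\eps},\frac{y_2}{\eps},
        \frac{y_3}{\eps^2}\Bigr)
  \quad;\quad
  z:=\frac{(\partial_3f)\,\partial_1-(\partial_1f)\,\partial_3}{\rho}
  \quad;\quad
  h:=-\omega_2f ,
\]
all extended by zero to $M$. The form $\iota_z\mu=dy_2\wedge df$ is closed,
so $z\in H$. By (\ref{eq_curl}),
\[
  \iota_z\,d\alpha=-\iota_\omega(dy_2\wedge df)
  =df(\omega)\,dy_2-\omega_2\,df ,
\]
and therefore
\begin{equation}
\label{eq_error}
  \iota_z\,d\alpha-dh=df(\omega)\,dy_2+f\,d\omega_2 .
\end{equation}
The support of $f$ has volume $O(\eps^4)$, and on it
\[
  f=O(\eps^2)\quad;\quad
  \partial_1f,\ \partial_2f,\ \omega_3=O(\eps)\quad;\quad
  \partial_3f=O(1) .
\]
So (\ref{eq_error}) is $O(\eps)$ pointwise and $O(\eps^3)$ in $L^2$.

For the second claim, invariance of $\mu$ gives
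$\norm{z_t}^2=\int_M|D\phi_t\,z|^2\mu$. Here
$z=\rho^{-1}(\partial_3f)\,\partial_1+O(\eps)$. Substitute
$y=(\eps Y_1,\eps Y_2,\eps^2Y_3)$ and use the continuity of $D\phi_t$, $g$
and $\rho$ at $x$ to obtain
\[
  \eps^{-4}\norm{z_t}^2\ \longrightarrow\ c^2\,|D_x\phi_t\,\eta|^2 ,
  \qquad
  c^2:=\frac{1}{\rho(0)}\int_{\R^3}(\partial_3\chi)^2\,dY>0 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of the Stretching Criterion]
Fix $t\geq0$. Insert the fields of Lemma~\ref{lem_eddy} in
Lemma~\ref{lem_circ}, divide by $c\,\eps^2$, and let $\eps\to0$. As
$z=z_0$, the result is
\[
  |\eta|\leq\norm{G(t)}\,|D_x\phi_t\,\eta| .
\]
This holds for all $x$ and $\eta$, so the inverse of each $D_x\phi_t$ has
norm at most $\norm{G(t)}$.
\end{proof}

% ************************************************************************
\section{Flows with bounded derivative}
\label{sec_torus}
% ************************************************************************

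% ------------------------------------------------------------------------
\subsection{The 3-torus}
% ------------------------------------------------------------------------

All metrics on $T^3$ are uniformly comparable, so here we may measure
vectors in the Euclidean one. We use the standard coordinates $x_i$ to
regard vector fields as $\R^3$-valued functions and derivatives as
matrices. Lebesgue measure is denoted $dx$.

\begin{prop}
\label{prop_torus}
Let $u$ be a $C^1$ vector field on $T^3$ whose flow $\phi_t$ preserves a
volume form $\mu$, and suppose that $\iota_u\mu$ is exact. If
$K:=\sup_{t\geq0}\norm{D\phi_t}_\infty$ is finite, then $u\equiv0$.
\end{prop}

\begin{proof}
We first show that particles do not drift. Write $\phi_t(x)=x+q_t(x)$,
where
\[
  q_t(x):=\int_0^tu(\phi_s(x))\,ds\in\R^3
\]
is the displacement. By Stokes' theorem,
$\int u_i\,\mu=\int dx_i\wedge\iota_u\mu=0$. Since $\mu$ is invariant,
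$\int q_t\,\mu=0$ too, so each component of $q_t$ vanishes somewhere on
$T^3$. Also $Dq_t=D\phi_t-I$ has norm at most $K+1\leq2K$. It follows that
\begin{equation}
\label{eq_drift}
  |q_t(x)|\leq CK\qquad(x\in T^3,\ t\geq0),
\end{equation}
with $C$ an absolute constant.

Now average the flow. For $T>0$ define a $C^1$ map $F_T:T^3\to T^3$ by
\[
  F_T(x):=x+\frac1T\int_0^Tq_t(x)\,dt .
\]
It is homotopic to the identity, so it has degree one:
\begin{equation}
\label{eq_degree}
  \int_{T^3}\det DF_T\,dx=1 .
\end{equation}
Its derivative $DF_T=\frac1T\int_0^TD\phi_t\,dt$ has norm at most $K$.
Because $D_x\phi_t\,u(x)=u(\phi_t(x))$, we have $DF_T\,u=q_T/T$. At a point
where $u(x)\neq0$, then, (\ref{eq_drift}) gives
\begin{equation}
\label{eq_det}
  |\det D_xF_T|\ \leq\ K^2\,\frac{|D_xF_T\,u(x)|}{|u(x)|}
  \ \leq\ \frac{CK^3}{T\,|u(x)|} .
\end{equation}

On the set $Z:=\{u=0\}$ the function $\int_0^Tq_t\,dt$ vanishes. The
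derivative of a $C^1$ function vanishes almost everywhere on its zero set,
since the zeros of a component at which its derivative is nonzero form a
surface. Thus $DF_T=I$ almost everywhere on $Z$, and (\ref{eq_degree})
becomes
\[
  1=\int_Zdx+\int_{T^3\setminus Z}\det DF_T\,dx .
\]
The last integrand is bounded by $K^3$, and by (\ref{eq_det}) it tends to
zero pointwise as $T\to\infty$. So $Z$ has full measure. Being closed, it
is all of $T^3$.
\end{proof}

% ------------------------------------------------------------------------
\subsection{Proof of main theorem}
% ------------------------------------------------------------------------

Let $u$ be a curl eigenfield on $(T^3,g)$ with nonzero eigenvalue. By
(\ref{eq_curl}), $\iota_u\mu$ is exact. Proposition~\ref{prop_torus},
applied to $-u$, shows that $\norm{D\phi_{-t}}_\infty$ is unbounded for
$t\geq0$. By the Stretching Criterion, so is $\norm{G(t)}$. The uniform
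boundedness principle now gives a field $v(0)\in H$, which can be scaled to
be as small as we like, with $\sup_{t\geq0}\norm{G(t)v(0)}=\infty$. \qed

\medskip
In particular the theorem of \cite{EG} holds for each $2\leq r<\infty$, and
the residual set may be taken to be the whole space of $C^r$ metrics.

% ************************************************************************
\section{Conclusions and questions}
\label{sec_conc}
% ************************************************************************

The eigenvalue equation played a small part. Section~\ref{sec_stretch}
uses only that $u$ and $\omega$ are $C^1$ and that the flow preserves $\mu$
and $d\alpha=\iota_\omega\mu$. This is true of any $C^2$ steady Euler flow
with vorticity $\omega$, because $\iota_u\,d\alpha$ is then exact. The same
proof therefore shows that {\em every nonzero $C^2$ steady Euler flow on
$T^3$ with $\iota_u\mu$ exact is linearly unstable.}

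Some hypothesis on the flux and on the manifold is needed. The classical
energy identity $\frac{d}{dt}\norm{v}^2=-2\int g(\nabla_vu,v)\,\mu$ shows
that Killing fields are linearly stable. Examples are the constant fields
on a flat torus, and the Hopf field on the round $S^3$, about which
\cite{EG} asks.

As for rates, a hyperbolic zero or periodic orbit makes
$\norm{D\phi_{-t}}_\infty$ grow exponentially, so the Stretching Criterion
recovers the exponential growth of \cite{FV91,FV92} in that case. For an
eigenfield on $T^3$ without zeros, apply (\ref{eq_degree}) and
(\ref{eq_det}) to $-u$, with $K$ replaced by the supremum over
$0\leq t\leq T$. This gives
$\sup_{0\leq t\leq T}\norm{G(t)}\geq c\,T^{1/3}$ for some $c>0$. The
stretching itself need not be exponential: for the eigenfield
$(\sin2\pi x_3,\cos2\pi x_3,0)$ of the flat metric,
$\norm{D\phi_t}_\infty$ grows linearly.

\begin{quest}
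Does $\norm{G(t)}$ grow at least linearly for every metric on $T^3$ and
every curl eigenfield with nonzero eigenvalue?
\end{quest}

% ************************************************************************
\end{document}
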